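\documentclass[11pt]{article}
\usepackage[letterpaper,textheight=9in,textwidth=6in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\title{Ordering of entire solutions and periodic growth\\ in advection-diffusion with nonlinear boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Pauthier and Scheel: advection-diffusion on the half-line with a positive, periodic boundary flux has a unique monotone entire solution, which is periodic up to the gauge symmetry. Using the maximum principle and the Jordan curve theorem, we show that entire solutions that are bounded below in the past never cross. Uniqueness, periodicity, and monotonicity follow in a few lines each. The same fact gives global attraction, and uniqueness of heteroclinic solutions with or without advection.
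\end{abstract}

\section{Introduction}
We revisit the model for crystal growth analyzed by Pauthier and Scheel \cite{PS} and derive their main theorem from one ordering property. We begin with the equation and the statements, and then compare the proofs.

\paragraph{The model and its solutions.}
The phase $u$ of a striped pattern relaxes diffusively, and a boundary ties the strain $\partial_xu$ to the phase \cite{MS,GBMNS}. Seen from a boundary that advances with speed $c\geq0$, the phase obeys
\begin{equation}\label{pb}
\begin{cases}
\partial_tu=\partial_{xx}u-c\partial_xu,\qquad & x>0,\\
\partial_xu=g(u), & x=0,
\end{cases}
\end{equation}
where $g\in C^2(\R)$ is $2\pi$-periodic. Time translations and the gauge symmetry $u\mapsto u+2\pi$ map solutions to solutions.

Write $\R^+=[0,\infty)$, and let $Y_c$ be the space of continuous functions on $\R^+$ with finite norm $\sup_x\rme^{-cx/2}|v(x)|$. A \emph{solution} is a classical solution that is bounded in $Y_c$ on compact time intervals. It is \emph{entire} if it is defined for all $t\in\R$. For functions monotone in time, the growth condition just says that $u(\cdot,t)\in Y_c$ for each $t$. Uniform continuity of $\rme^{-cx/2}u(\cdot,t)$, which is also required in \cite{PS}, is automatic by (F1) below.

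\paragraph{Fluxes without zeros.}
Our main purpose is to prove \cite[Theorem 1]{PS}. The flux is normalized there as $g=1+\vartheta h$ with $|h|\leq1$ and $|\vartheta|<1$; we only use that it is positive.

\begin{Theorem}[Relative periodic solutions]\label{t:1}
Let $c>0$ and $g>0$. Then \eqref{pb} has an entire solution $u$ with the following properties:
\begin{enumerate}
\item $u(x,t+T)=u(x,t)-2\pi$ for all $x,t$, with a minimal $T>0$;
\item $\partial_xu>0$ and $\partial_tu<0$ on $\R^+\times\R$;
\item every entire solution $v$ with $\partial_tv\leq0$ is a time translate of $u$.
\end{enumerate}
\end{Theorem}

In (iii), we assume neither periodicity nor any bound on $v$ as $t\to-\infty$. The proof also gives global attraction of the orbit, which is among the open questions listed in \cite{PS}.

\begin{Corollary}[Global attraction]\label{c:att}
In the setting of Theorem \ref{t:1}, let $v$ be the solution with any initial condition in $Y_c$, and define $\sigma(t)$ by $u(0,\sigma(t))=v(0,t)$. Then $v(\cdot,t)-u(\cdot,\sigma(t))\to0$ locally uniformly as $t\to\infty$.
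\end{Corollary}

\paragraph{Fluxes with zeros.}
The other two theorems of \cite{PS} require little extra work.

\begin{Theorem}[Homoclinic limit]\label{t:2}
Let $c>0$ and $g=1+\vartheta h$, where $|h|\leq1$ and $h=-1$ precisely on $\pi+2\pi\Z$. For $\vartheta=1$, there is an entire solution $u_1$ with values in $(-\pi,\pi)$, unique up to time translation. It tends to $\pi$ uniformly as $t\to-\infty$ and to $-\pi$ locally uniformly as $t\to\infty$, and $u_1(0,t_y)=y$ defines a decreasing bijection $y\mapsto t_y$ from $(-\pi,\pi)$ to $\R$.

As $\vartheta\nearrow1$, the solution from Theorem \ref{t:1} with $u(0,0)=y$ converges locally uniformly on $\R^+\times\R$. The limit is $u_1(\cdot,\cdot+t_y)$ if $|y|<\pi$, and $\pi$ if $y=\pi$.
\end{Theorem}

\begin{Theorem}[Heteroclinic solutions]\label{t:3}
Let $c\geq0$, and let $y_1<y_2$ be consecutive zeros of $g$. Up to time translation, exactly one entire solution takes its values in $(y_1,y_2)$. If $g>0$ on this interval, the solution is strictly decreasing in $t$, tends to $y_2$ uniformly as $t\to-\infty$, and tends to $y_1$ locally uniformly as $t\to\infty$. If $g<0$, it is strictly increasing, and $y_1$ and $y_2$ exchange roles.
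\end{Theorem}

Uniqueness in the case $c=0$ was left open in \cite{PS}.

\paragraph{Techniques.}
We say that an entire solution is \emph{bounded below in the past} if it is bounded below on $\R^+\times(-\infty,t_*]$ for some $t_*$. All of the above rests on the following statement.

\begin{Proposition}[Ordering]\label{p:order}
Let $c\geq0$, and let $u,v$ be entire solutions of \eqref{pb} that are bounded below in the past. Then $u<v$, $u\equiv v$, or $u>v$ on all of $\R^+\times\R$.
\end{Proposition}

Such a solution is therefore determined by the number $u(0,0)$, as for a scalar ordinary differential equation. To prove Theorem \ref{t:1}, we take any long-time limit $u$ of any solution and compare the time translates of $u$ with $v$, with $u-2\pi$, and with $u$. This gives uniqueness, periodicity, and monotonicity, respectively.

\paragraph{Earlier work and sources of the argument.}
The proof of Theorem \ref{t:1} in \cite{PS} is a continuation in $\vartheta$. It needs the Fredholm property of the linearized period map, geometric and algebraic simplicity of the trivial Floquet multiplier, Fourier asymptotics at $x=\infty$, and bounds on the period. Uniqueness is inferred from the continuation, which takes place among relative periodic solutions. Heteroclinic solutions are treated separately, with zero numbers and invariant manifolds. Chen, Deiman, Goh, Jankovic, and Scheel \cite{CDGJS} carry out the same continuation for oblique stripes in a boundary integral formulation. We know of no other approach to Theorem \ref{t:1}, and we use no result from these papers. Related growing solutions on bounded domains were constructed by Ogiwara and Nakamura \cite{ON}.

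The ideas that replace the continuation have a history. Combining the maximum principle on nodal domains with the Jordan curve theorem is classical; see Matano \cite{Ma}. Ducrot, Giletti, and Matano \cite{DGM} obtain pulsating fronts by showing that long-time limits of solutions are identical or ordered, and our route to periodicity follows theirs. In their work, ordering is inherited from Heaviside initial data, while here it comes from a Liouville property of the half-line. That property, Lemma \ref{l:liou}, is an elementary relative of Widder's theory of positive temperatures \cite{Wi}. The principle that sign-changing solutions of a linear equation must grow backward in time is familiar from exponential separation \cite{HP}. Lastly, for $c=0$ the boundary values solve a one-sided fractional differential equation. For equations of that type with quadratic nonlinearity, uniqueness of heteroclinic profiles has been obtained by linearization; see \cite{CA}.

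\paragraph{Outline.}
Section \ref{s:2} collects standard facts on the heat equation. We prove Proposition \ref{p:order} in Section \ref{s:3} and Theorem \ref{t:1} in Section \ref{s:4}. Section \ref{s:5} treats fluxes with zeros, and Section \ref{s:6} discusses the scope of the method.

\section{Preliminaries}\label{s:2}

\paragraph{Reduction to the heat equation.}
Set
\[
E(x,t)=\rme^{cx/2-c^2t/4},\qquad L=\|g'\|_\infty+c/2.
\]
Division by $E$ turns solutions of the first equation in \eqref{pb} into solutions of the heat equation. In particular, if $u,v$ are solutions of \eqref{pb}, then $w=(u-v)/E$ is bounded on compact time intervals and satisfies
\begin{equation}\label{e:lin}
\partial_tw=\partial_{xx}w\quad\text{for }x>0,\qquad |\partial_xw|\leq L|w|\quad\text{at }x=0.
\end{equation}

\paragraph{Well-posedness and regularity.}
We use two standard facts.
\begin{itemize}
\item[(F1)] Each initial condition in $Y_c$ gives a unique solution for $t>0$ that is continuous and bounded in $Y_c$ up to $t=0$. It depends continuously on the initial condition in $Y_c$, uniformly on bounded time intervals. Moreover, $\partial_xu$ is bounded in $Y_c$ on compact subintervals of $t>0$.
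\item[(F2)] For any classical solution, $\partial_{xt}u$ is continuous up to $x=0$. A locally uniformly bounded sequence of classical solutions, with fluxes $g_n\to g$ in $C^2$, has a subsequence that converges in $C^{2,1}_{\rm loc}$, up to $x=0$, to a classical solution with flux $g$.
\end{itemize}
We recall how they follow from linear theory \cite{Ca,LSU}. The function $\tilde u=u/E$ has flux $F(t,\tilde u)$, where $F(t,p)=\rme^{c^2t/4}g(\rme^{-c^2t/4}p)-cp/2$ is $L$-Lipschitz in $p$. With the heat kernel $\Gamma$, the Cauchy problem reads
\[
\tilde u(x,t)=\int_\R\Gamma(x-y,t)\,\tilde u(|y|,0)\,\rmd y-2\int_0^t\Gamma(x,t-s)F(s,\tilde u(0,s))\,\rmd s.
\]
The right-hand side is a contraction on time intervals whose length depends only on $L$. Together with $2\int_0^\infty|\partial_x\Gamma(x,s)|\,\rmd s=1$ for $x>0$, this gives (F1). For (F2), observe that $\tilde u$ differs from the last term by a solution with zero flux, which is smooth by even reflection. At $x=0$, the last term is an Abel integral and gains half a derivative in H\"older spaces \cite{HL}. Local bounds on $\tilde u$ thus give local bounds on $\tilde u(0,\cdot)$ and $\partial_x\tilde u(0,\cdot)$ in $C^{1/4}$, $C^{3/4}$, and $C^{5/4}$, successively. Schauder estimates for the Dirichlet problem \cite[Ch.~IV]{LSU} then bound $\tilde u$ and $\partial_x\tilde u$ in $C^{5/2,5/4}_{\rm loc}$.

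\paragraph{Maximum principles.}
We state the weak maximum principle in a form that applies to a single nodal domain.

\begin{Lemma}[Weak maximum principle]\label{l:mp}
Let $z$ be bounded and continuous on $\R^+\times[s_1,s_2]$, with $z(\cdot,s_1)\leq0$. Suppose that on the set $\{z>0\}$ we have, classically, $\partial_tz=\partial_{xx}z$ for $x>0$ and $\partial_xz\geq-Lz$ for $x=0$. Then $z\leq0$.
\end{Lemma}

The boundary condition is void if $z(0,\cdot)\leq0$, so the lemma includes the Dirichlet case.

\begin{proof}
Let $\psi=\rme^{2k^2t}\cosh(kx-1)$ with $k\tanh1>L$. Then $\partial_t\psi>\partial_{xx}\psi$, and $\partial_x\psi<-L\psi$ at $x=0$. If $z$ is positive somewhere, then $z/\psi$ attains a maximum $\varepsilon>0$ at a point with $t>s_1$, and $z-\varepsilon\psi$ attains its maximum $0$ there. But at this point $(\partial_t-\partial_{xx})(z-\varepsilon\psi)<0$ if $x>0$, and $\partial_x(z-\varepsilon\psi)>0$ if $x=0$. Both are impossible at a maximum.
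\end{proof}

The strong maximum principle and Hopf's lemma \cite[Ch.~3]{PW} give a third standard fact.
\begin{itemize}
\item[(F3)] If $w\geq0$ satisfies \eqref{e:lin} on $\R^+\times\R$ and $w(x_0,t_0)=0$ for some $x_0\geq0$, then $w\equiv0$ for $t\leq t_0$.
\end{itemize}

\section{Ordering of entire solutions}\label{s:3}
In this section $c\geq0$, and $g$ may change sign.

\begin{Lemma}[Liouville property]\label{l:liou}
Let $U$ solve the heat equation on $Q=\R^+\times(-\infty,t_0]$ and be bounded on compact time intervals. Let $z$ be continuous on $Q$, with $0\leq z\leq U$ and $z(0,\cdot)=0$, and suppose that $z$ solves the heat equation on $\{z>0\}$. Then $z\equiv0$.
\end{Lemma}

\begin{proof}
Fix $(x,t)\in Q$ and $R>x$, and set $s=t-R^2$. The Dirichlet heat kernel of the half-line is
\[
G(\xi,y,\tau)=\frac{1}{\sqrt{\pi\tau}}\,\rme^{-(\xi^2+y^2)/(4\tau)}\sinh\frac{\xi y}{2\tau}.
\]
The function $H(\xi,s+\tau)=\int_0^\infty G(\xi,y,\tau)z(y,s)\,\rmd y\geq0$ is the bounded, continuous solution of the heat equation with $H(\cdot,s)=z(\cdot,s)$ and $H(0,\cdot)=0$. Lemma \ref{l:mp}, applied to $z-H$ and to $H-U$, gives $z\leq H\leq U$ on $\R^+\times[s,t]$. Since $\sinh(r)/r$ is increasing for $r>0$,
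\[
G(x,y,R^2)\leq\rme^{1/4}\,\frac xR\,G(R,y,R^2)\qquad\text{for all }y\geq0.
\]
Therefore
\[
z(x,t)\leq H(x,t)\leq\rme^{1/4}\,\frac xR\,H(R,t)\leq\rme^{1/4}\,\frac xR\,\sup U(\cdot,t).
\]
Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:order}]
Let $w=(u-v)/E$. Choose $K$ and $t_*$ such that $u,v\geq-K$ for $t\leq t_*$. Then $U=(u+v+2K)/E$ solves the heat equation, is bounded on compact time intervals, and satisfies $|w|\leq U$ for $t\leq t_*$. A \emph{nodal domain} is a connected component of $\{w\neq0\}$ in the closed half-plane $\R^+\times\R$. Nodal domains are relatively open.

\smallskip\noindent\textbf{Step 1: each nodal domain contains points $(0,t)$ with $t$ arbitrarily negative.}
Suppose that a nodal domain $D$ contains no point $(0,t)$ with $t\leq t_0$, where we may take $t_0\leq t_*$. Let $z=|w|$ on $D$ and $z=0$ elsewhere. Then $z$ is continuous and satisfies \eqref{e:lin} on $\{z>0\}=D$. Lemma \ref{l:liou} gives $z=0$ for $t\leq t_0$, and Lemma \ref{l:mp} then gives $z=0$ for $t\geq t_0$. Hence $D$ is empty, a contradiction.

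\smallskip\noindent\textbf{Step 2: there is at most one nodal domain.}
If $D\neq D'$ were nodal domains, Step 1 would give times $t_1>t_2>t_3>t_4$ with
\[
(0,t_1),(0,t_3)\in D,\qquad (0,t_2),(0,t_4)\in D'.
\]
Join the first pair by a simple polygonal arc in $D$, and close the arc by a semicircle in $x<0$. The resulting Jordan curve separates the second pair, because the semicircle in $x<0$ joining that pair crosses it exactly once, transversally. But $D'$ is connected and does not meet the curve.

\smallskip\noindent\textbf{Step 3: conclusion.}
If $w\not\equiv0$, it has exactly one nodal domain, so that $w\geq0$, say. A zero of $w$ at time $t_0$ would force $w\equiv0$ for $t\leq t_0$ by (F3), contrary to Step 1. Thus $w>0$.
\end{proof}

The proposition applies to all solutions that decrease in time. To see this, we write the equation in the form
\begin{equation}\label{e:div}
\rme^{-cx}\partial_tv=\partial_x\left(\rme^{-cx}\partial_xv\right).
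\end{equation}

\begin{Lemma}[Monotone solutions]\label{l:mon}
An entire solution $v$ with $\partial_tv\leq0$ satisfies $\partial_xv\geq0$ and is bounded below in the past.
\end{Lemma}

\begin{proof}
By \eqref{e:div}, $\rme^{-cx}\partial_xv$ is nonincreasing in $x$. If it had a value $-\delta<0$ at $(x_0,t)$, then $\partial_xv(x,t)\leq-\delta\rme^{cx}$ for $x\geq x_0$, contradicting $v(\cdot,t)\in Y_c$. Hence $\partial_xv\geq0$, and $v(x,t)\geq v(0,t)\geq v(0,0)$ for $t\leq0$.
\end{proof}

\section{The relative periodic solution}\label{s:4}
Assume now that $c>0$, and let $m=\min g>0$ and $M=\max g$.

\begin{Lemma}[Drift]\label{l:drift}
If a solution $v$ satisfies $|\partial_xv|\leq B\rme^{cx/2}$ on $\R^+\times[s,t]$, then
\[
cm(t-s)-4B/c\ \leq\ v(0,s)-v(0,t)\ \leq\ cM(t-s)+4B/c.
\]
\end{Lemma}

\begin{proof}
Let $\bar v(\tau)=c\int_0^\infty\rme^{-cx}v(x,\tau)\,\rmd x$. Integrating \eqref{e:div} over $[0,R]\times[s,t]$ and letting $R\to\infty$, we find $\bar v(s)-\bar v(t)=c\int_s^tg(v(0,\tau))\,\rmd\tau$. Integration by parts gives $|\bar v(\tau)-v(0,\tau)|=\left|\int_0^\infty\rme^{-cx}\partial_xv\,\rmd x\right|\leq2B/c$.
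\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
\textbf{Step 1: an entire solution.}
Let $v$ be the solution with any initial condition in $Y_c$. For $C>0$ large, the functions $(\partial_xv-M)/E-C$ and $(m-\partial_xv)/E-C$ are negative at $t=1$, by (F1), and at $x=0$, by the boundary condition. They solve the heat equation, so Lemma \ref{l:mp} yields
\begin{equation}\label{e:grad}
m-CE\leq\partial_xv\leq M+CE\qquad\text{for }t\geq1.
\end{equation}
Take any sequence $t_n\to\infty$, and integers $k_n$ with $v(0,t_n)+2\pi k_n\in[0,2\pi)$. By \eqref{e:grad} and Lemma \ref{l:drift} with $B=M+C$, the solutions $v(\cdot,\cdot+t_n)+2\pi k_n$ are bounded on each compact subset of $\R^+\times\R$, uniformly for large $n$. By (F2), a subsequence converges to a classical solution $u$ on $\R^+\times\R$. Since $E(x,t+t_n)\to0$,
\[
m\leq\partial_xu\leq M.
\]
In particular, $u$ is an entire solution in our sense, and Lemma \ref{l:drift} shows that
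\begin{equation}\label{e:onto}
u(0,t)\to\mp\infty\qquad\text{as }t\to\pm\infty.
\end{equation}
As $u(x,t)\geq u(0,t)$, the solution $u$ is bounded below in the past.

\smallskip\noindent\textbf{Step 2: uniqueness.}
Let $\hat u$ be any entire solution that is bounded below in the past. By \eqref{e:onto}, there is $s$ with $u(0,s)=\hat u(0,0)$, and Proposition \ref{p:order} gives $\hat u=u(\cdot,\cdot+s)$. In view of Lemma \ref{l:mon}, this proves (iii).

\smallskip\noindent\textbf{Step 3: periodicity.}
By \eqref{e:onto}, there is $T>0$ with $u(0,T)=u(0,0)-2\pi$. Proposition \ref{p:order} gives $u(\cdot,\cdot+T)=u-2\pi$.

\smallskip\noindent\textbf{Step 4: monotonicity.}
Let $s>0$. The inequality $u(\cdot,\cdot+s)\geq u$ would imply $u(0,ns)\geq u(0,0)$ for all $n\geq1$, contrary to \eqref{e:onto}. By Proposition \ref{p:order}, therefore, $u(\cdot,\cdot+s)<u$, and so $\partial_tu\leq0$. Since $\partial_{xt}u=g'(u)\partial_tu$ at $x=0$, the function $-\partial_tu/E\geq0$ satisfies \eqref{e:lin}. If it vanished somewhere, (F3) would make $u(0,t)$ constant near $t=-\infty$, again contrary to \eqref{e:onto}. Thus $\partial_tu<0$. In particular, no time shift in $(0,T)$ acts as a gauge shift, so $T$ is minimal. This proves (i) and (ii).
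\end{proof}

\begin{proof}[Proof of Corollary \ref{c:att}]
Let $t_n\to\infty$. By Steps 1 and 2, along a subsequence, $v(\cdot,t_n)+2\pi k_n\to u(\cdot,s)$ locally uniformly for some $s$. By periodicity, $u(\cdot,\sigma(t_n))+2\pi k_n=u(\cdot,s_n)$ with $s_n=\sigma(t_n)-k_nT$. Evaluating at $x=0$ gives $u(0,s_n)\to u(0,s)$, hence $s_n\to s$. Thus $v(\cdot,t_n)-u(\cdot,\sigma(t_n))\to0$ along the subsequence. As the sequence $t_n$ was arbitrary, the claim follows.
\end{proof}

\section{Connections between stationary solutions}\label{s:5}

\begin{proof}[Proof of Theorem \ref{t:3}]
After the reflection $u\mapsto-u$, if necessary, $g>0$ on $(y_1,y_2)$. By (F2), the limit of a bounded, time-monotone solution as $t\to\infty$ or $t\to-\infty$ is locally uniform and is a bounded stationary solution. It is therefore a constant zero of $g$.

Fix $y\in(y_1,y_2)$, and let $v_n$ be the solution with constant initial condition $a_n\in(y,y_2)$, where $a_n\to y_2$. Since $g(y_1)=0<g(a_n)$, Lemma \ref{l:mp} applies to $(y_1-v_n)/E$ and $(v_n-a_n)/E$, and gives $y_1\leq v_n\leq a_n$. It then applies to $(v_n(\cdot,\cdot+s)-v_n)/E$ for $s>0$, and gives $\partial_tv_n\leq0$. Hence $v_n(\cdot,t)\to y_1$ as $t\to\infty$, and $v_n(0,t_n)=y$ for some $t_n>0$. Because $y_2$ is stationary, continuous dependence implies $t_n\to\infty$.

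A subsequence of $v_n(\cdot,\cdot+t_n)$ converges to an entire solution $V$ with $y_1\leq V\leq y_2$, $\partial_tV\leq0$, and $V(0,0)=y$. Its limits must be $y_2$ at $t=-\infty$ and $y_1$ at $t=\infty$. The first limit is uniform, since $V(0,t)\leq V(x,t)\leq y_2$ by Lemma \ref{l:mon}. Comparing $V$ with $y_1$, $y_2$, and its own translates by Proposition \ref{p:order}, we see that $y_1<V<y_2$ and that $V$ is strictly decreasing in $t$.

Any entire solution with values in $(y_1,y_2)$ agrees with a translate of $V$ at $(0,0)$, and hence everywhere by Proposition \ref{p:order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
The first part is Theorem \ref{t:3} with $y_1=-\pi$ and $y_2=\pi$. For $|\vartheta|<1$, the normalized periodic solutions satisfy $0<\partial_xu\leq2$, so that $|u(0,t)-y|\leq2c|t|+8/c$ by Lemma \ref{l:drift}. By (F2), any sequence $\vartheta_n\nearrow1$ has a subsequence along which they converge to an entire solution $V$ for $\vartheta=1$, with $\partial_tV\leq0$ and $V(0,0)=y$. Lemma \ref{l:mon} and Proposition \ref{p:order} identify $V$ as $u_1(\cdot,\cdot+t_y)$ if $|y|<\pi$, and as $\pi$ if $y=\pi$. The limit does not depend on the subsequence, so the whole family converges.
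\end{proof}

\section{Discussion}\label{s:6}

\paragraph{The uniqueness class.}
Some restriction on the past is necessary in Proposition \ref{p:order} and in Theorem \ref{t:1}(iii). For $c>0$ and $g\equiv1$, the functions
\[
x-ct+A\,E(x,t)\,\rme^{-t}\left(\cos x-\tfrac c2\sin x\right),\qquad A\in\R,
\]
are all entire solutions, and any two of them cross. On the other hand, relative periodicity can replace monotonicity in Theorem \ref{t:1}(iii). If $v(\cdot,\cdot+T')=v-2\pi\ell$ with $T'>0$, then $\partial_xv$ is periodic in time, and \eqref{e:grad} gives $m\leq\partial_xv\leq M$. By Lemma \ref{l:drift}, $v$ is bounded below in the past, so it is a translate of $u$.

\paragraph{Limits of the method.}
We obtain no spectral information. In particular, we prove neither a rate nor an asymptotic phase in Corollary \ref{c:att}, and smooth dependence of $T$ on parameters still calls for the linear analysis of \cite{PS}. The separation argument needs a two-dimensional space-time, so it does not extend as it stands to growth in several space dimensions.

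\begin{thebibliography}{99}\footnotesize

\bibitem{Ca} J.~R. Cannon. \emph{The One-Dimensional Heat Equation}. Addison-Wesley, 1984.

\bibitem{CDGJS} K.~Chen, Z.~Deiman, R.~Goh, S.~Jankovic, and A.~Scheel. Strain and defects in oblique stripe growth. arXiv:2102.02905, 2021.

\bibitem{CA} C.~M. Cuesta and F.~Achleitner. Addendum to ``Travelling waves for a non-local Korteweg--de Vries--Burgers equation''. arXiv:1604.05931, 2016.

\bibitem{DGM} A.~Ducrot, T.~Giletti, and H.~Matano. Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations. \emph{Trans. Amer. Math. Soc.}, 366:5541--5566, 2014.

\bibitem{GBMNS} R.~Goh, R.~Beekie, D.~Matthias, J.~Nunley, and A.~Scheel. Universal wave-number selection laws in apical growth. \emph{Phys. Rev. E}, 94:022219, 2016.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood. Some properties of fractional integrals. I. \emph{Math. Z.}, 27:565--606, 1928.

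\bibitem{HP} J.~H\'uska and P.~Pol\'a\v{c}ik. Exponential separation and principal Floquet bundles for linear parabolic equations on $\R^N$. \emph{Discrete Contin. Dyn. Syst.}, 20:81--113, 2008.

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Ma} H.~Matano. Convergence of solutions of one-dimensional semilinear parabolic equations. \emph{J. Math. Kyoto Univ.}, 18:221--227, 1978.

\bibitem{MS} D.~Morrissey and A.~Scheel. Characterizing the effect of boundary conditions on striped phases. arXiv:1503.07507, 2015.

\bibitem{ON} T.~Ogiwara and K.-I. Nakamura. Spiral traveling wave solutions of nonlinear diffusion equations related to a model of spiral crystal growth. \emph{Publ. Res. Inst. Math. Sci.}, 39:767--783, 2003.

\bibitem{PS} A.~Pauthier and A.~Scheel. Advection-diffusion dynamics with nonlinear boundary flux as a model for crystal growth. arXiv:1904.04302, 2019.

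\bibitem{PW} M.~H. Protter and H.~F. Weinberger. \emph{Maximum Principles in Differential Equations}. Prentice-Hall, 1967.

\bibitem{Wi} D.~V. Widder. Positive temperatures on a semi-infinite rod. \emph{Trans. Amer. Math. Soc.}, 75:510--525, 1953.

\end{thebibliography}

\end{document}
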